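# How precise must the unzipping force be? The many-mutation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a two-letter DNA sequence from its equilibrium unzipping force, in lattice models with bubbles and at fixed temperature. An exact force curve determines every pairing energy. For a random sequence, the precision that is necessary and sufficient to read the first $m$ base pairs is $\exp(-m^{1/3+o(1)})$, however long the molecule is. Linear programming attains this precision. With noise of size $\exp(-o(m^{1/3}))$, no method does asymptotically better than guessing. The worst sequences require exponentially small errors.

---

The force that separates the two strands of a DNA varies with the local base content [1,2]. Bhattacharjee and Marenduzzo [3] asked whether the sequence can be read back from it. In solvable lattice models they showed that the force difference between a native and a mutant molecule locates one mutation in a homogeneous chain. In a heterogeneous chain the location was only approximate, and their sequencing rule was observed to work below a length-dependent temperature. This leaves the question: "At a fixed temperature, how accurately must the force be known in order to read $m$ base pairs?"

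Fluctuations of the open strands are known to obstruct such a reading [4]. Bayesian methods recover the sequence from time traces of the fork position [5], which are richer data than a force curve. The closest work on equilibrium curves is Ref. [6], where pairing energies were reconstructed as running averages over 20–50 pairs. We know of no earlier determination of the precision needed for single pairs. Here we find it, up to logarithms in the exponent, for any number of mutations.

The exponent $1/3$ also occurs in mean-based trace reconstruction [7], through bounds for polynomials on short arcs [8]. We borrow that strategy, and the idea of working near the first unknown letter [9]. Those results concern bounded coefficients that depend linearly on the sequence. Here the coefficients are partition functions, which fluctuate like the exponential of a random walk and are coupled by bubbles.

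Let us label the pairs by their depth $n=0,\dots,N$ from the pulled end. The separation $x$ of the strands changes by $-1,0,+1$ at each step, with weights $1,2,1$, and vanishes at $n=N$. A closed pair ($x=0$) at depth $n<N$ has weight $w_n=e^{\beta\epsilon_n}$. We treat two versions together. For $\nu=1$ we require $x\ge0$, which is model (Mi) of Ref. [3]. For $\nu=2$ the strands may cross, which is a one-dimensional lattice form of their (Mii). There are two letters, $1<w_-<w_+$, and we assume

$$w_->4/(2+\nu). \tag{1}$$

For $\nu=1$ this says that a chain of weak pairs is below its melting point, as it is for the values $\beta\epsilon=1/2,\,1$ used in [3]. For $\nu=2$ it holds at every finite temperature.

If $Z(x)$ is the partition function at end separation $x$, the force is

$$f(x)=\ln Z(x)-\ln Z(x+1),\qquad 0\le x<N.$$

Primes refer to a second sequence $w'$. The peak differential force is $d(w,w')=\max_x|f(x)-f'(x)|$. Let $\Delta_m$ be its minimum over all two-letter mutants that differ from $w$ somewhere in the first $m$ pairs. These pairs are determined by any measurement with errors below $\Delta_m/2$, while errors of size $\Delta_m/2$ can leave them ambiguous.

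A random sequence has independent, equally likely letters. Positive constants $c,C$ depend only on $w_\pm$ and $\nu$, and may change from line to line. We put $\ell=\ln m$, take $m$ large, and allow any $N\ge m$. Our results are the following.

**(A)** *The exact force curve determines all the weights, whether or not Eq. (1) holds. Under Eq. (1), $e^{-CN}\le\min_w\Delta_N\le e^{-cN}$ for large $N$.*

**(B)** *For a random sequence, with probability tending to one as $m\to\infty$, uniformly in $N$,*

$$\exp(-Cm^{1/3}\ell^{4/3})\le\Delta_m\le\exp(-cm^{1/3}\ell^{2/3}). \tag{2}$$

**(C)** *Let the values $f(x)$ of a random sequence be measured with independent errors, either Gaussian with standard deviation $\delta$ or uniform on $[-\delta,\delta]$. If $\delta\ge\exp(-o(m^{1/3}))$, every estimator gets an expected fraction at most $1/2+o(1)$ of the first $m$ letters right.*

**(D)** *With probability tending to one over a random sequence, $m$ linear programs recover its first $m$ letters from any measurement whose errors are at most $\exp(-Cm^{1/3}\ell^{4/3})$.*

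We begin with the exact relations. Let $Y(i,j)$ be the partition function of the segment $[i,j]$ with both ends closed, including the weight $w_i$ but not $w_j$. Put $Y(j,j)=1$ and $A_n=Y(n,N)$. Decomposing at the first closed pair gives

$$Z(x)=\sum_nG_n(x)A_n,\qquad A_n=w_n\sum_{s=1}^{N-n}K_sA_{n+s}. \tag{3}$$

By reflection, $G_n(x)=\frac xn\binom{2n}{n+x}$ for $n\ge1$, and $G_0(x)=\delta_{x,0}$. Also $K_1=2$ and $K_s=\nu G_{s-1}(1)$ for $s\ge2$, so that $K_s\le4^s$. With $g(\theta)=\ln(2+2\cosh\theta)$ we have

$$e^{ng(\theta)}=2\coth(\theta/2)\sum_{x\ge1}G_n(x)\sinh\theta x\qquad(n\ge1), \tag{4}$$

$$\sum_nG_n(x)e^{-ng(\theta)}=e^{-\theta x}\qquad(\theta>0). \tag{5}$$

Eq. (4) holds because $G_n(x)$ is the coefficient of $v^x$ in $(v-v^{-1})(2+v+v^{-1})^{n-1}$. Eq. (5) is the generating function for first passage from $x$ to $0$.

By Eq. (5), the inverse of the triangular matrix $G$ is found by expanding $e^{-ng}=e^{-n\theta}(1+e^{-\theta})^{-2n}$ in powers of $e^{-\theta}$. Thus $A_0=Z(0)$ and

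$$A_n=\sum_{x=n}^N(-1)^{x-n}\binom{x+n-1}{x-n}Z(x)\qquad(n\ge1). \tag{6}$$

Since $Z(N)=1$, the force gives $Z$, Eq. (6) gives $A$, and Eq. (3) gives every $w_n$. This is an elementary lattice analogue of the deconvolution of free energy profiles [10].

If $d=d(w,w')\le1/N$, then $|Z'-Z|\le2NdZ\le dC^N$, and so $|A_n'-A_n|\le dC^N$. At the deepest mutation $A'_n/A_n=w'_n/w_n$, and $A_n\ge1$. Hence $d\ge e^{-CN}$. This proves (A) except for its upper bound.

We next control the bubbles, for arbitrary real weights in $[w_-,w_+]$. Eq. (5) gives $\sum_sK_se^{-sg(\theta)}=(2+\nu e^{-\theta})e^{-g(\theta)}$. By Eq. (1), the equations $w_\pm\sum_sK_se^{-sg_\pm}=1$ therefore have roots $g_+>g_->\ln4$. The renewal theorem gives $\ln Y(0,s)=g_\pm s+O(1)$ for the two homogeneous chains. It follows that $Y(n,j)\ge ce^{g_-s}Y(n+s,j)$ for every chain. Inserting this in the recursion (3), which also holds for $Y(\cdot,j)$, yields

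$$2\le Y(n,j)/Y(n+1,j)\le C. \tag{7}$$

The closed pairs of a segment $[i,j]$ form a Markov chain, with transition probabilities

$$p(n,n+s)=w_nK_sY(n+s,j)/Y(n,j).$$

Put $\gamma=\min(1,g_--\ln4)$. Then $p(n,n+1)\ge c$ and $p(n,n+s)\le Ce^{-\gamma s}$. Summing over the bubbles that cover an interval gives

$$\Pr(\text{no pair in }[n,n']\text{ is closed})\le Ce^{-\gamma(n'-n)}. \tag{8}$$

With probability at least $1/2$, the chain thus visits a site within a bounded distance before any given $n$. From there it can reach $n$ by unit steps. So each pair is closed with probability at least $c$, that is,

$$Y(i,n)Y(n,j)\le Y(i,j)\le C\,Y(i,n)Y(n,j). \tag{9}$$

The influence of a mutation also decays exponentially. Write $r_n=A_n'/A_n$. *If $w$ and $w'$ agree at all depths below $k$, then*

$$|r_n/r_i-1|\le Ce^{-\gamma(k-n)}\qquad(i\le n\le k). \tag{10}$$

We prove this by the familiar exchange of two paths [11]. Split each step into two half-steps $\pm\frac12$. For $\nu=2$, use $|x|$ and give weight 2 to a half-step away from zero.

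The product $A_iA_n'$ counts pairs of paths, started from zero at depths $i$ and $n$. The paths cannot cross without meeting, so they meet in $[n,k-1]$ if the first has a closed pair there. Exchanging their tails at the first meeting is a weight-preserving bijection onto the meeting pairs counted by $A'_iA_n$.

Hence $r_n/r_i$ is a ratio of two meeting probabilities, each at least $1-Ce^{-\gamma(k-n)}$ by Eq. (8). This proves Eq. (10) when $k-n$ exceeds a constant. The other cases follow because $r_n$ changes by a bounded factor per step, by Eq. (7).

One mutation is always easy to detect. If it is at depth $k$, then $|\ln(Z'(0)/Z(0))|\ge c$ by Eq. (9), whereas $Z'(x)=Z(x)$ for $x>k$. Thus $d\ge c/(k+1)$ in every sequence. The difficulty comes from mutations that compensate each other.

Let us now take a random sequence, extended by independent letters when convenient. Its free energy landscape resembles a random walk [2], and we need this in quantitative form. By Eq. (9) and subadditivity there is $g_c\in[g_-,g_+]$ such that

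$$X(i,j)=\ln Y(i,j)-g_c(j-i)$$

has bounded mean. By the same equation, $X$ is additive over adjacent segments up to a bounded error. The values of $X$ on disjoint segments are independent.

We use McDiarmid's inequality [12]: a function of independent variables, which changes by at most $c_j$ when variable $j$ is changed, exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum c_j^2)$. One letter changes $X$ by at most $\ln(w_+/w_-)$, so

$$\Pr\big(|X(0,s)|\ge C+h\sqrt s\big)\le2e^{-ch^2}. \tag{11}$$

There is a matching lower bound,

$$\Pr\big(\pm X(0,s)\ge h\sqrt s\big)\ge ce^{-Ch^2}\qquad(1\le h\le c\sqrt s). \tag{12}$$

To obtain it, let $Q$ be the law in which $w_+$ has probability $\frac12\pm Dh/\sqrt s$. Raising one letter raises $X$ by at least $c$, since that pair is closed with probability at least $c$. For a large constant $D$, McDiarmid's inequality then shows that the event $E$ in Eq. (12) has $Q(E)\ge\frac12$. The relative entropy of $Q$ is at most $4D^2h^2$. The entropy inequality $\ln\Pr(E)\ge-(4D^2h^2+\ln2)/Q(E)$ completes the proof.

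We also need the following consequence. *If $H\ge1$ and $J/H^2\to\infty$, then*

$$\Pr\big(\max_{s\le J}[-X(0,s)]\ge H\big)\to1,\qquad \Pr\big(\max_{s\le J}X(-s,0)\ge H\big)\to1. \tag{13}$$

Fix a large integer $R$, and put $t_q=\lceil H^2\rceil R^q$ for $0\le q\le R$. The events $X(t_{q-1},t_q)\le-2\sqrt{t_q}$ are independent, and each has probability at least $c$ by Eq. (12). By Eq. (11), all the bounds $|X(0,t_{q-1})|\le C+\sqrt{t_q}/2$ hold except with probability $2Re^{-cR}$. So some $X(0,t_q)$ is at most $-H$, except with probability $(1-c)^R+2Re^{-cR}$. Letting $R\to\infty$ proves the first limit, and the second is obtained in the same way.

We can now hide mutations. Over a distance $J$ the landscape varies by about $\sqrt J$, while moving the fork that far at fixed stretch costs about $J^2/m$. These balance at barriers of height $m^{1/3}$. The precise statement is deterministic.

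*There is $c_1>0$ with the following property. Let $g_*\in[g_-,g_+]$, and let*

$$1\le L\le c_1H,\qquad L\le J\le c_1k,\qquad J^2\le c_1kH,\qquad k+3J\le N.$$

*Suppose that for some $s,s'\le J$,*

$$\ln Y(k-s,k)\ge g_*s+H,\qquad \ln Y(k+2L,k+2L+s')\le g_*s'-H. \tag{14}$$

*Let $w'$ differ from $w$ only in the block $[k+L,k+2L)$, with $|\ln r_k|\le\eta$. If $\eta+e^{-\gamma L}$ is small enough, then $f'(x)=f(x)$ for $x\ge k+2L$, and*

$$d(w,w')\le C(\eta+e^{-\gamma L}). \tag{15}$$

Indeed, $r_n=1$ for $n\ge k+2L$, which gives the first claim. For $n\le k$, Eq. (10) gives $|r_n-1|\le C(\eta+e^{-\gamma L})$. In between, $r_n\le e^{CL}$, and we show that these depths carry little weight. The ratio

$$\frac{G_{n+1}(x)}{G_n(x)}=\frac{2n(2n+1)}{(n+1)^2-x^2}\qquad(1\le x\le n)$$

increases with $x$. At $x_*=k\sqrt{1-4e^{-g_*}}$, its logarithm is $g_*+O(J/k)$ whenever $|n-k|\le3J$.

Take $k<n<k+2L$. If $x\ge x_*$, compare the term $n$ of $Z(x)$ with the term $k+2L+s'$. If $x<x_*$, compare it with the term $k-s$. In either case Eqs. (7), (9) and (14) give

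$$A_nG_n(x)\le\exp(CL+CJ^2/k-H)\,Z(x).$$

For small $c_1$, these depths contribute at most $2Le^{-H/2}\le Ce^{-L}$ to $|Z'(x)/Z(x)-1|$. This proves Eq. (15).

The barrier condition (14) involves only letters outside the block. When those letters are fixed, the $2^L$ fillings of the block give values of $\ln A_k$ in an interval of length $CL$. Divide this interval into at most $CL/\eta$ bins of width $\eta$. Eq. (15) applies to any two fillings in one bin. For $\eta=2^{-L/2}$, a random filling is alone in its bin with probability at most $CL2^{-L/2}$.

For the upper bound in (B), take $g_*=g_c$, a small constant $\kappa$, and

$$H=\kappa m^{1/3}\ell^{2/3},\qquad L=\lfloor c_1H\rfloor,\qquad J=\lfloor(c_1mH/2)^{1/2}\rfloor.$$

Then $H^2/J\le C\kappa^{3/2}\ell$. By Eq. (12), condition (14) holds at a given $k$ with probability at least $m^{-1/4}$. Values of $k\in[m/2,3m/4]$ spaced $4J$ apart give more than $m^{0.3}$ independent trials, so one succeeds with probability tending to one. A union bound shows that, with probability tending to one, none of the corresponding blocks has its filling alone in its bin. Eq. (15) now gives $\Delta_m\le Ce^{-cL}$.

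For the upper bound in (A), put $w_+$ at depths below $k=\lfloor N/2\rfloor$, and $w_-$ at all other depths outside the block. Take

$$g_*=\tfrac12(g_++g_-),\quad J=\lfloor\kappa N\rfloor,\quad H=\tfrac14(g_+-g_-)J,\quad L=\lfloor\min(c_1H,J)\rfloor.$$

For small $\kappa$ all the conditions hold, with $s=s'=J$. Two fillings share a bin of width $2^{-L/2}$, and for them $d\le e^{-cN}$.

To prove (C), put $\lambda=\max(\ln(1/\delta),\ell)=o(m^{1/3})$ and fix a small $\alpha>0$. Choose

$$L=\lceil(\lambda m^{1/3})^{1/2}\rceil,\quad H=L/c_1,\quad J=\lfloor(\alpha mL)^{1/2}\rfloor,\quad\eta=e^{-3\lambda}.$$

Then $\lambda=o(L)$ and $J/H^2\to\infty$. By Eq. (13), condition (14) holds with $g_*=g_c$ with probability $1-o(1)$, uniformly for $k\in[\alpha m,(1-\alpha)m]$.

When it holds, two fillings in one bin satisfy $\sum_x|f-f'|\le Cm\eta=o(\delta)$. For either kind of noise, the laws of their measurements are then at total variation distance $o(1)$. Up to an error $o(1)$, an estimator therefore does no better on the block than one that is told only the bin and the outside letters.

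Given the outside letters, the bin has entropy at most $\ln(CL/\eta)=o(L)$. The letters of the block are independent, so their mutual informations with the bin sum to $o(L)$. By Pinsker's inequality, the expected fraction guessed correctly is at most $1/2+o(1)$. Tiling $[\alpha m,(1-\alpha)m]$ by such blocks and letting $\alpha\to0$ proves (C).

We come to the lower bound in (B). Seen from depth $k$, the landscape is

$$U_j=\ln(A_{k+j}/A_k)+g_cj,\qquad -k\le j\le N-k.$$

Let $M_i\ge0$ be the maximum of $U_j$ over $0\le j\le4^i$, and let $I$ be the least integer with $4^I\ge m$. *With probability tending to one, the following hold for all $k\le\min(2m,N)$:*

$$|U_j|\le\sigma|j|+C\ell/\sigma\qquad\text{for all }j\text{ and all }\sigma\in[1/m,1], \tag{16}$$

$$\sum_{i=0}^I2^{-i}M_i\le C\ell. \tag{17}$$

By Eq. (9), $U_j$ equals $-X(k,k+j)$ for $j\ge0$ and $X(k+j,k)$ for $j<0$, up to bounded errors. Eq. (11) and a union bound give $|U_j|\le C\sqrt{|j|\ln(m+|j|)}$ for all $k$ and $j$. This implies Eq. (16), by the arithmetic-geometric mean inequality if $|j|\le m^4$ and directly otherwise.

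For Eq. (17), let $\tilde M_i=\max_{0\le j\le4^i}|X(k,k+j)|$. Each of these segments is a union of dyadic blocks, with at most one of each length $4^i2^{-q}$, $0\le q\le2i$. There are $2^q$ blocks of that length. By Eq. (11), the largest $|X|$ among them has mean at most $C2^i\sqrt{(q+1)2^{-q}}$. Summing over $q$ shows that $\tilde M_i$ has mean at most $C2^i$.

The sum $\sum_{i\le I}2^{-i}\tilde M_i$ thus has mean at most $C\ell$. Changing the letter at $k+j$ changes it by at most $C/\sqrt{j+1}$, and only if $0\le j<4^I$. The squares of these changes sum to at most $C\ell$. By McDiarmid's inequality, the sum exceeds a suitable multiple of $\ell$ with probability at most $m^{-2}$. A union bound over $k$ gives Eq. (17).

Now put

$$a=(\ell^2/m)^{1/3},\qquad\Lambda=ma^2=\ell^2/a=m^{1/3}\ell^{4/3}.$$

The following stability statement contains the lower bound in (B).

**(S)** *Let $w$ satisfy Eqs. (16) and (17). Let $w'\in[w_-,w_+]^N$ agree with $w$ at depths below $k_0<m$, and carry the other letter at $k_0$. Then $d(w,w')\ge e^{-C\Lambda}$.*

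We may assume $d=d(w,w')\le1/m$. Multiply $A'$ and $Z'$ by a common constant so that $r_0=1$. This does not change the force, and it gives

$$|Z'(x)-Z(x)|\le dx\,e^{dx}Z(x). \tag{18}$$

The first step is to find a depth where $r$ differs appreciably from one. The two chains of closed pairs satisfy

$$p'(k_0,k_0+s)=p(k_0,k_0+s)\,\frac{w'_{k_0}}{w_{k_0}}\,\frac{r_{k_0+s}}{r_{k_0}}.$$

For a large constant $s_0$, both $p$ and $p'$ have nearly all their mass on $s\le s_0$. If $r$ were close to one throughout $[k_0,k_0+s_0]$, summing over $s\le s_0$ would make $w'_{k_0}/w_{k_0}$ close to one, which is false. So $|r_k-1|\ge c$ for some $k$ in this interval.

Fix this $k$ and define

$$b_j=(r_{k+j}-1)e^{U_j},\qquad B(t)=\sum_{j=-k}^{N-k}b_je^{tj},\qquad\mu=\max_{|t+4a|\le2a}|B(t)|.$$

Positivity of $r$, together with Eqs. (7), (10) and (16), gives

$$|b_0|\ge c,\qquad |b_j|\le b_j+2e^{U_j},\qquad |b_j|\le e^{C\ell-3\gamma|j|/4}\ \ (j\le0). \tag{19}$$

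The middle inequality will let us avoid any assumption on the landscape of the mutant.

The second step is to show that

$$\mu\ge e^{-C\Lambda}. \tag{20}$$

We cancel the growth of $e^{U_j}$ by a product of sinc functions, a device that goes back to Ingham [13]:

$$\varphi(z)=\prod_{i=0}^I\left[\frac{\sin(6\sqrt z/2^i)}{6\sqrt z/2^i}\right]^{2\lceil M_i\rceil}=\sum_{q\ge0}\varphi_qz^q.$$

This function is entire and nonnegative on the real axis, with $\varphi(0)=1$ and $\varphi\le1$ on the positive axis. Put $\tau=12\sum_i2^{-i}\lceil M_i\rceil$, so that $\tau\le C\ell$ by Eq. (17). The Taylor coefficients of $\sin v/v$ are dominated by those of $e^v$. Hence

$$|\varphi_q|\le\tau^{2q}/(2q)!,\qquad|\varphi(z)|\le e^{\tau\sqrt{|z|}}.$$

If $1\le j\le4^I$, take the least $i$ with $j\le4^i$. At $z=j$ the corresponding factor is at most $3^{-2M_i}\le e^{-U_j}$. If $j>4^I$, Eq. (16) gives $U_j\le aj$. Together with Eq. (19), this shows

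$$\varphi(j)e^{U_j}\le e^{aj}\ \ (j\ge1),\qquad\varphi(j)|b_j|\le e^{C\ell^2-\gamma|j|/2}\ \ (j\le0). \tag{21}$$

Consider

$$\Phi(t)=\sum_jb_j\varphi(j)e^{tj}=\sum_q\varphi_qB^{(q)}(t)$$

on the segment $\mathcal I=\{-4a+iv:|v|\le a\}$. Cauchy's estimate on discs of radius $a$ gives

$$\max_{\mathcal I}|\Phi|\le\mu\sum_q\frac{\tau^{2q}q!}{(2q)!\,a^q}\le\mu e^{\tau^2/a}\le\mu e^{C\Lambda}.$$

It is therefore enough to prove $\max_{\mathcal I}|\Phi|\ge e^{-C\Lambda}$, and we may suppose that this maximum is below one. Eqs. (19) and (21) then give

$$\sum_{j\ge1}|b_j|\varphi(j)e^{-4aj}\le|\Phi(-4a)|+e^{C\ell^2}+2\sum_{j\ge1}e^{-3aj}\le e^{C\ell^2}.$$

Consequently $|\Phi|\le e^{C\ell^2}$ throughout the strip $-\gamma/4\le\operatorname{Re}t\le-4a$.

The mean of $\Phi$ over $\operatorname{Re}t=-\gamma/8$, $|\operatorname{Im}t|\le\pi$ is $b_0$. So $|\Phi(t_0)|\ge c$ at some point $t_0$ there. This point is at a bounded distance from $\mathcal I$ and is bounded away from both sides of the strip. The Poisson kernel of the strip at $t_0$ is thus bounded below on $\mathcal I$, and $\mathcal I$ has harmonic measure $\omega\ge ca$. Subharmonicity of $\ln|\Phi|$ gives

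$$\ln c\le\omega\ln\max_{\mathcal I}|\Phi|+C\ell^2.$$

Since $\ell^2/a=\Lambda$, Eq. (20) follows.

The third step is to bound $\mu$ by the measured force. Let $\theta_c>0$ solve $g(\theta_c)=g_c$, and put $y=g'(\theta_c)\in(0,1)$. For small complex $t$, the equation $g(\theta)=g_c+t$ has a solution $\theta=\theta_c+t/y+O(|t|^2)$. Introduce

$$u=\frac xy-k,\qquad E(x)=\frac{e^{\theta_cx-g_ck}}{A_k}\,|Z'(x)-Z(x)|,$$

and note that $x\le2m+|u|$. By definition,

$$B(t)=A_k^{-1}\sum_n(A'_n-A_n)\,e^{(g_c+t)(n-k)},$$

where the term $n=0$ vanishes. Eqs. (3) and (4) give

$$|B(t)|\le C\sum_{x\ge1}E(x)\,e^{u\operatorname{Re}t+C|t|^2x}.$$

On the disc that defines $\mu$ we have $-6a\le\operatorname{Re}t\le-2a$. Hence

$$\mu\le e^{C\Lambda}\Big[\sum_{x:\,u\le0}E(x)e^{7a|u|}+\sum_{x:\,u>0}E(x)e^{-3au/2}\Big]. \tag{22}$$

We estimate $E(x)$ in two ways. Put $\Gamma_j(x)=G_{k+j}(x)e^{\theta_cx-g_c(k+j)}$. For small real $t$, Eq. (5) gives

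$$\sum_j\Gamma_j(x)e^{-tj}\le e^{-tu+Ct^2x}. \tag{23}$$

Eq. (18) gives $E(x)\le dx\,e^{dx}\sum_je^{U_j}\Gamma_j(x)$. Using Eq. (16) with $\sigma=a/2$ and Eq. (23) with $t=\pm a/2$, we obtain

$$E(x)\le d\,e^{C\Lambda+a|u|}. \tag{24}$$

On the other hand, $E(x)\le\sum_j|b_j|\Gamma_j(x)$. Eq. (23) with $t=-8a$ gives

$$E(x)\le e^{C\Lambda-8a|u|}\sum_j|b_j|e^{-8aj}\qquad(u\le0). \tag{25}$$

In the last sum, the terms with $j\le0$ contribute at most $e^{C\ell}$. For the others, Eqs. (16) and (19) give

$$\sum_{j\ge1}|b_j|e^{-8aj}\le|B(-4a)|+e^{C\ell}+2\sum_{j\ge1}e^{U_j-4aj}\le\mu+e^{C\Lambda}.$$

By Eq. (20), the whole sum in Eq. (25) is therefore at most $\mu e^{C\Lambda}$.

Let $D$ be a large constant. In Eq. (22), use Eq. (24) for $u\ge-D\Lambda/a$ and Eq. (25) for smaller $u$. The result is

$$\mu\le d\,e^{(C+8D)\Lambda}+\mu\,e^{(C-D)\Lambda},$$

with $C$ independent of $D$. For $D=C+1$ the last term is at most $\mu/2$. Eq. (20) then gives $d\ge e^{-C\Lambda}$. This completes the proofs of (S) and (B).

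These bounds indicate what repeated measurements can achieve. Suppose that each pull measures $f$ with independent Gaussian errors of fixed variance. The average of $P$ pulls is a sufficient statistic, with errors of order $P^{-1/2}$. By (B) and (C), the number of pulls needed to read a random molecule of length $N$ is $\exp(N^{1/3+o(1)})$. The same estimate holds for reading only 51% of its letters. The readable length thus grows as $(\ln P)^{3+o(1)}$. This describes the model with known letter weights, and does not include stacking or instrumental drift.

Finally we give the algorithm for (D). Let the measurement $\tilde f$ satisfy $|\tilde f-f|\le\delta$, and suppose that $w_0,\dots,w_{k-1}$ have been found. Introduce unknowns $A'_0,\dots,A'_N$ with $A_N'=1$, and the linear forms

$$S_n=\sum_sK_sA'_{n+s},\qquad Z'(x)=\sum_nG_n(x)A'_n.$$

Test whether the following linear system is feasible:

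$$A'_n=w_nS_n\ \ (n<k),\qquad A'_k=w_-S_k,\qquad w_-S_n\le A'_n\le w_+S_n\ \ (k<n<N),$$

$$e^{\tilde f(x)-\delta}Z'(x+1)\le Z'(x)\le e^{\tilde f(x)+\delta}Z'(x+1)\qquad(0\le x<N).$$

Declare $w_k=w_-$ if it is feasible, and $w_k=w_+$ otherwise. Letter-by-letter linear programming of this kind is also used in trace reconstruction [14].

If $w_k=w_-$, the true partition functions are a feasible point. If $w_k=w_+$, a feasible point would be positive, by backward induction from $A'_N=1$. It would define weights $w'_n=A_n'/S_n\in[w_-,w_+]$ with the wrong letter at $k$ and with $d(w,w')\le2\delta$. Statement (S) excludes this when $2\delta<e^{-C\Lambda}$. Induction on $k$ proves (D). Each program has $O(N)$ variables and constraints. For rational $w_\pm$, and with the measured bounds rounded outward to rationals, the total running time is polynomial in $N$.

In conclusion, the equilibrium force identifies an arbitrary set of mutations in a heterogeneous chain at fixed temperature. For a typical sequence the transition from guessing to exact reading occurs at precision $\exp(-m^{1/3+o(1)})$, and an efficient algorithm reaches it. The exponent $1/3$ is exact. The logarithmic powers $2/3$ and $4/3$ in Eq. (2) do not match, and we have not determined the true one.

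---

[1] B. Essevaz-Roulet, U. Bockelmann and F. Heslot, Proc. Natl. Acad. Sci. USA **94**, 11935 (1997).

[2] D. K. Lubensky and D. R. Nelson, Phys. Rev. E **65**, 031917 (2002).

[3] S. M. Bhattacharjee and D. Marenduzzo, arXiv:cond-mat/0106110.

[4] R. E. Thompson and E. D. Siggia, Europhys. Lett. **31**, 335 (1995); N. K. Voulgarakis, A. Redondo, A. R. Bishop and K. Ø. Rasmussen, Nano Lett. **6**, 1483 (2006); J. M. Huguet, N. Forns and F. Ritort, arXiv:1010.1169.

[5] V. Baldazzi, S. Cocco, E. Marinari and R. Monasson, Phys. Rev. Lett. **96**, 128102 (2006), where it is also observed that bases at maxima of the landscape are the hardest to infer. See also V. Baldazzi *et al.*, arXiv:0704.2547, and P. Andreoletti and R. Diel, arXiv:1101.0559.

[6] C. Barbieri, S. Cocco, T. Jorg and R. Monasson, Biophys. J. **106**, 430 (2014).

[7] A. De, R. O'Donnell and R. Servedio, arXiv:1612.03148; F. Nazarov and Y. Peres, arXiv:1612.03599.

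[8] P. Borwein and T. Erdélyi, Indiana Univ. Math. J. **46**, 1323 (1997).

[9] Y. Peres and A. Zhai, arXiv:1708.00854.

[10] G. Hummer and A. Szabo, Proc. Natl. Acad. Sci. USA **107**, 21441 (2010).

[11] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959). For two-replica arguments in the localized phase, see G. Giacomin and F. L. Toninelli, ALEA **1**, 149 (2006).

[12] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[13] A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).

[14] T. Holenstein, M. Mitzenmacher, R. Panigrahy and U. Wieder, in *Proc. 19th ACM–SIAM Symposium on Discrete Algorithms* (2008), p. 389.
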